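\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\dist{\operatorname{dist}}
\def\eps{\varepsilon}

\begin{document}
\title{On the absence of percolation in the line-segment lilypond model with rigid and dependent germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-sided line-segment lilypond model with independent random directions does not percolate on any Delone set in the plane, and that the diameters of its clusters have exponential tails. The same holds for every random germ set in which holes and clumps are exponentially unlikely. Neither stationarity nor mixing is assumed. This covers determinantal processes, hard discs at any activity and perturbed lattices. Earlier proofs concern Poisson germs and stop infinite paths by inserting points. Our argument leaves all germs in place: it dismantles parts of the graph and reattaches them by a visibility lemma.
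\end{abstract}

\maketitle

\section{Introduction}
In a lilypond model, grains grow simultaneously from a locally finite set of germs, and each stops when it runs into another. H\"aggstr\"om and Meester~\cite{HM} showed that balls grown from a Poisson process form only finite clusters. Daley and Last~\cite{DL} found that this has little to do with the Poisson process: it holds for stationary germs without descending chains. The present paper establishes a comparable universality for line segments. From each germ a segment grows at unit speed in a random direction until its tip hits another segment, which itself is not affected. In computational geometry this is known as a motorcycle graph~\cite{EE}.

Pointing from each germ to the germ that stops it gives a graph of out-degree $1$. Lengths need not decrease along its paths, so descending chains say nothing about percolation. Daley, Ebert and Last~\cite{DEL} introduced segment models over general point processes. They excluded percolation when a contact stops both segments, and conjectured the same for the asymmetric rule and Poisson germs. Hirsch~\cite{Hi} proved this for one-sided segments in the four axis directions, and Coupier, Dereudre and Le Stum~\cite{CDL,CDL2} for isotropic directions and random speeds. Coupier, Dereudre and Gou\'er\'e~\cite{CDG} treated very general random curves.

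All these proofs for the asymmetric rule assume Poisson germs. They insert a few new germs that form a tiny cycle in front of a long path, and they give no rate of decay. This mechanism is unavailable for hard discs, which leave no room for a tiny cycle, and for a lattice, where nothing can be inserted at all. We show that the randomness of the directions is enough. Theorem~\ref{main} gives exponential decay of cluster diameters under two bounds on holes and clumps. It applies to every Delone set, for instance $\Z^2$ or the vertices of a Penrose tiling, and to the standard dependent point processes.

The difficulty is that turning one segment releases those it used to stop. The resulting cascade may steer a path around any trap that is built for it. We overcome this in three steps. First, a germ that has been removed can almost always be put back without disturbing any segment, by aiming it at a germ that it sees. Hence we can dismantle the exits from a region and reattach their germs so that no way out remains. Second, this operation shows that long paths are sparse, uniformly in the germ set. Third, sparsity and the pigeonhole principle give a region whose exits are not needed by any path from far away that misses the region. This region is our trap.

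We owe the general plan of killing a path by a local modification to~\cite{Hi,CDL}. The use of mass transport follows~\cite{DL}, and its combination with a local modification is in the spirit of~\cite{BK}.

Section~\ref{defSec} defines the model and states the result. Section~\ref{auxSec} reduces it to forward paths and formulates the auxiliary results. From these we derive the forward estimate in Section~\ref{forSec}, and we prove them in Section~\ref{proofSec}. Section~\ref{extSec} describes what remains open.

\section{Model definition and statement of main result}
\label{defSec}
A \emph{configuration} $\omega$ is a locally finite set $X\subset\R^2$ of germs together with unit vectors $\theta_x$, $x\in X$. It is \emph{generic} if no two of the lines $x+\R\theta_x$ are parallel, no three are concurrent, none contains a second germ, and no two meet at equal distances from their germs. We consider only generic configurations. Discs $B(p,t)$ and squares are closed.

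\begin{lemma}
\label{local}
There is a unique function $\ell:X\to(0,\infty]$ such that
\begin{enumerate}
\item the half-open segments $[x,x+\ell(x)\theta_x)$ are pairwise disjoint, and
\item if $\ell(x)<\infty$, then the tip $p=x+\ell(x)\theta_x$ lies on the half-open segment of a germ $h(x)$ with $|h(x)-p|<\ell(x)$.
\end{enumerate}
The configuration in the disc $\Delta(x,t)=B(x+t\theta_x,t)$ determines whether $\ell(x)\le t$, and in that case also $\ell(x)$ and $h(x)$.
\end{lemma}
\begin{proof}
The two properties are equivalent to the following rule: $\ell(x)\le t$ if and only if the ray of $x$ meets the ray of some $y$ in a point $p$ with $|y-p|<|x-p|\le t$ and $\ell(y)>|y-p|$. Whenever $|y-p|<|x-p|\le t$, we have
\begin{equation}
\label{nest}
\Delta(y,|y-p|)\subset\Delta(x,t)\setminus\{x\}.
\end{equation}
So the rule is a recursion on the number of germs in $\Delta(x,t)$.
\end{proof}

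Locality of this kind is familiar from Gilbert tessellations~\cite{SS}. In a finite configuration, a small perturbation of germs and directions leaves $h$ unchanged, and the finite lengths vary continuously.

Put $h(x)=x$ if $\ell(x)=\infty$. The \emph{segment} of $x$ is the closure of its half-open segment. Two segments can meet only where the tip of one lies in the relative interior of the other. The \emph{forward path} of $x$ is $x,h(x),h^2(x),\ldots$, and $x$ is an \emph{ancestor} of each of these germs. A path \emph{visits} a set if one of its germs lies in it. A \emph{cycle} is a periodic orbit of $h$ with finite segments. A \emph{cluster} is the union of the segments in a connected component of the graph with edges $\{x,h(x)\}$.

Now let $X$ be random or deterministic. Given $X$, let the directions be independent with a common law that has a strictly positive density on the circle, for example the uniform law. The configuration is then a.s.\ generic. Write $|B|$ for area, and $N_\delta(B)$ for the number of germs in $B$ at distance less than $\delta$ from another germ. We assume the following.
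\begin{enumerate}
\item[(A1)] There is an integer $R_0\ge1$ such that $\P(X\cap B=\emptyset)\le2^{-k}$ whenever $B$ is a union of $k$ squares of the grid $R_0\Z^2$.
\item[(A2)] For every $\eta>0$ there is $\delta>0$ such that $\P(N_\delta(B)\ge\eta|B|)\le e^{-|B|}$ whenever $B$ is a finite union of squares of the grid $\Z^2$.
\end{enumerate}

\begin{theorem}
\label{main}
Assume \emph{(A1)} and \emph{(A2)}. There are $c,C>0$ such that, for all $p\in\R^2$ and all integers $t\ge2$, each of the following holds with probability at least $1-Ce^{-ct}$.
\begin{enumerate}
\item For every germ $x\in B(p,t)$, all segments on the forward path of $x$ lie in $B(x,t/10)$.
\item Every cluster that meets $B(p,1)$ is contained in $B(p,4t)$.
\end{enumerate}
In particular, a.s.\ all clusters are bounded.
\end{theorem}

\begin{corollary}
The conclusions hold if $X$ is
\begin{enumerate}
\item[(a)] a Delone set, i.e., a uniformly separated set meeting every disc of some fixed radius;
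\item[(b)] a Poisson process, or a determinantal process with Hermitian kernel, whose intensity lies between two positive constants;
\item[(c)] a Gibbs process with finite range, constant positive activity and bounded Papangelou intensity, such as any Gibbs measure of hard discs;
\item[(d)] a perturbed lattice $\{u+\xi_u:u\in\Z^2\}$ with i.i.d.\ displacements whose density has a bounded $\Z^2$-periodization.
\end{enumerate}
\end{corollary}
\begin{proof}
Case (a) is immediate. In the other cases the $n$-point correlation functions are at most $\Lambda^n$ for some $\Lambda$. This follows from Hadamard's inequality, the Georgii--Nguyen--Zessin formula and independence, respectively.

Take a maximal family of disjoint pairs of germs at distance at most $2\delta$, each pair having a member in $B$. An unpaired germ counted by $N_\delta(B)$ is within $\delta$ of a paired germ, and no two of them are within $\delta$ of the same one. So there are at least $N_\delta(B)/4$ pairs. With $m=\lceil\eta|B|/4\rceil$ we obtain
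$$\P(N_\delta(B)\ge\eta|B|)\le(4\pi\delta^2\Lambda^2|B|)^m/m!\le(16\pi e\Lambda^2\delta^2/\eta)^m,$$
which gives (A2).

In (b) and (d), the number of germs in $B$ is Poisson or a sum of independent Bernoulli variables (see~\cite{HKPV} for the determinantal case). Its mean is at least $c|B|$, so it vanishes with probability at most $e^{-c|B|}$. In (c), take $R_0$ large and add one germ to the $k$th square, out of range of its boundary. By the Georgii--Nguyen--Zessin formula, when the other $k-1$ squares are empty, this square is at least as likely to hold one germ as none. Induction on $k$ gives (A1).
\end{proof}

\section{Absence of backward percolation and statement of auxiliary results}
\label{auxSec}
Without stationarity, the usual reduction to forward paths by mass transport is not available. The quantitative estimate replaces it.

\begin{proof}[Proof of Theorem~\ref{main}.2 assuming Theorem~\ref{main}.1]
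With probability at least $1-C'e^{-ct}$, the event in part 1 holds for all integers $s\ge t$ in place of $t$. Then the forward segments of any germ $x$ lie within distance $\max(t,|x-p|+1)/10$ of $x$. If the segment of $x$ meets $B(p,1)$, it follows that $x\in B(p,t)$ and that its forward path ends in a cycle in $B(p,2t)$. Every germ of the cluster leads to this cycle. Hence it lies in $B(p,3t)$, and its segment lies in $B(p,4t)$.
\end{proof}

We call a family of events $(A_u)_{u\in s\Z^2}$ \emph{$\eps$-rare} if any $k$ of them occur together with probability at most $\eps^k$. A family depending on a parameter \emph{becomes rare} if $\eps$ can be taken to tend to $0$. A \emph{lattice path} is a sequence of distinct sites, consecutive ones having $\ell^\infty$-distance $s$. We use three elementary facts.
\begin{enumerate}
\item[(R1)] The sitewise union of two $\eps$-rare families is $2\sqrt\eps$-rare.
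\item[(R2)] If the bound $\eps^k$ holds for sites at mutual $\ell^\infty$-distance at least $\kappa s$, with $\kappa$ an integer, then the family is $\eps^{1/\kappa^2}$-rare. This applies if, given $X$, each $A_u$ has probability at most $\eps$ and depends only on directions within $\ell^\infty$-distance less than $\kappa s/2$ of $u$.
\item[(R3)] For a $2^{-10}$-rare family, the probability that the events occur at half or more of the sites of some $n$-site lattice path with given starting point is at most $2^{-n}$. For $k$ disjoint such paths the bound is $2^{-nk}$.
\end{enumerate}
Here (R1) and (R3) are union bounds, and (R2) follows by passing to one of $\kappa^2$ sublattices.

Small clusters will serve as shields. A germ is an \emph{$M$-anchor} if the union of the segments on its forward path has diameter at most $M/2$. A set $U$ is \emph{$M$-netted} if every closed straight interval of length $M$ in $U$ meets the segment of an $M$-anchor. A segment whose relative interior meets the segment of an anchor $y$ belongs to $y$ or $h(y)$, and is therefore short. This has two consequences.
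\begin{enumerate}
\item[(N1)] The relative interior of a segment contains no closed interval of length $M$ lying in an $M$-netted set.
\item[(N2)] Let $g:\R^2\to\R$ be $(1/M)$-Lipschitz and let $\{a<g<a+3\}$ be $M$-netted. Then the segments of a germ in $\{g\le a\}$ and a germ in $\{g\ge a+3\}$ are disjoint.
\end{enumerate}

The first auxiliary result says that a netted zone confines the effects of a modification.

\begin{proposition}[Comparison]
\label{compare}
Let $\omega,\omega'$ be configurations, and let $Y$ be the set of germs that occur in both with the same direction. Let $g$ be $(1/M)$-Lipschitz. Suppose that every germ outside $Y$ that stops a germ of $Y$, in either configuration, lies in $\{g\le0\}$. Suppose also that $\{0<g<10\}$ is $M$-netted in $\omega$ by anchors whose forward paths lie in $Y$. Then every $x\in Y$ with $g(x)>2$ has the same $\ell(x)$ and $h(x)$ in both configurations.
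\end{proposition}

The second provides netted zones.

\begin{proposition}[Shielding]
\label{shield}
For every large integer $M$ and $v\in M\Z^2$ one can define the events that $v$ is \emph{$M$-fertile}, determined by $X\cap B(v,1100M)$, and that $v$ is \emph{$M$-shielded}, determined by the configuration in that disc, with the following properties.
\begin{enumerate}
\item If $v$ is $M$-shielded, then $B(v,1000M)$ is $M$-netted.
\item For every deterministic $X$ in which $v$ is $M$-fertile, $v$ is $M$-shielded with probability at least $1-\eps_M$, where $\eps_M\to0$ does not depend on $X$ or $v$.
\item The events that $v$ is not $M$-fertile become rare as $M\to\infty$.
\end{enumerate}
\end{proposition}

The third takes the place of sprinkling. Call a configuration \emph{proper} if it is finite, or if its segments are finite, form a locally finite family and meet every half-line. The set $F$ below should be thought of as the exits from $D$, together with the trees feeding into them.

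\begin{proposition}[Rewiring]
\label{rewire}
Let $\omega$ be proper and let $D\ne\emptyset$ be compact. Put $g=\dist(\cdot,D)/M$ and $V=X\cap\{g\le30\}$. Suppose that $\{0<g<80\}$ is $M$-netted, and let $F\subset X$ be a finite set such that
\begin{enumerate}
\item[(F1)] $h(x)\in F$ implies $x\in F\cup D$;
\item[(F2)] the forward path of each germ in $F$ visits both $\{g\le40\}$ and $\{g\ge70\}$.
\end{enumerate}
Then there is a set of positive measure of new directions on $F$ for which the new map $h'$ satisfies
\begin{enumerate}
\item $h'(x)=h(x)$ for all $x\notin F\cup V$;
\item $h'(x)\in V\cup(\{g\le35\}\setminus F)$ for all $x\in V$.
\end{enumerate}
\end{proposition}

The last one says that long paths are sparse. For an integer $r$ and $z\in r\Z^2$, put $Q_k=Q_k(z)=z+[-kr,kr]^2$. Let $\omega_z$ be the finite configuration formed by the germs in $Q_{40}(z)$. Given $M$, a germ $x$ of $\omega_z$ is \emph{deep} if, in $\omega_z$, the disc $B(x,100M)$ is $M$-netted and $x$ has an ancestor at distance at least $r$.

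\begin{proposition}[Sparsity]
\label{sparse}
For fixed $M$ and $\kappa>0$, the events that $\omega_z$ has at least $\kappa r^2$ deep germs become rare as $r\to\infty$.
\end{proposition}

\section{Absence of forward percolation}
\label{forSec}
We show that most large squares contain a trap that can be closed at bounded cost, and then that a path cannot pass many such traps.

By Proposition~\ref{shield}, (R1) and (R2), we can fix $M$ such that the events of not being $M$-shielded are $2^{-10}$-rare. Put $b=100M$. A \emph{tile} is a square of side $b$ centered in $b\Z^2$, and it is shielded if its center is $M$-shielded. Let $r=4nb$ with $n$ a large multiple of $4$.

Call $z\in r\Z^2$ \emph{screened} if every lattice path of $n$ tiles in $Q_{39}(z)$ has more than $n/2$ shielded tiles. This depends only on $\omega_z$. By (R2) and (R3), unscreened sites become rare as $r\to\infty$. An interval of length $r/2$ meets a lattice path of $n$ tiles. So if $z$ is screened, then in both $\omega$ and $\omega_z$ the square $Q_{38}$ is $r$-netted and all segments meeting $Q_{37}$ have length at most $r/2$.

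A \emph{trap} at $z$ is a pair $(F,W)$ of sets of germs in $Q_6$ with $X\cap Q_1\subset W$. A choice of new directions on $F$ \emph{closes} the trap if the maps $h$ of $\omega_z$ and $h'$ of the modified configuration $\omega_z'$ satisfy
\begin{enumerate}
\item[(T1)] $h'(W)\subset W$;
\item[(T2)] $h'(x)=h(x)$ whenever $x$ is the last germ of a path of $h$ that starts outside $Q_6$ and avoids $W$.
\end{enumerate}
The \emph{strength} of the trap is the probability that resampling the directions on $F$ closes it. Although this definition is local, a closed trap works in the whole plane.

\begin{lemma}
\label{transfer}
Let $z$ be screened, and let $\omega'$ arise from $\omega$ by closing a trap $(F,W)$ at $z$. Then every forward path starting outside $Q_6$ is unchanged up to its first visit to $W$, and in $\omega'$ it stays in $W$ afterwards.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{compare} with $r$ in place of $M$. The function $g=|\cdot-z|_\infty/r-7$ shows that $\omega$ and $\omega'$ agree at the germs outside $Q_9$. The function $g=38-|\cdot-z|_\infty/r$ then shows that, at the germs in $Q_{35}$, $\omega$ agrees with $\omega_z$ and $\omega'$ agrees with $\omega_z'$.

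Let $y\in Q_9$ lie on the path before its first visit to $W$. The last germ outside $Q_6$ up to and including $y$ lies in $Q_9$, since the segments there have length at most $r/2$. Hence (T2) applies to $y$. The final assertion follows from (T1).
\end{proof}

We now construct traps at a screened site $z$, working in $\omega_z$. Let $D_j$ be the union of the tiles that can be reached from a tile meeting $Q_1$ by a lattice path with at most $j$ shielded tiles, the first tile not being counted. By screening,
$$Q_1\subset D_0\subset D_1\subset\cdots\subset D_{n/4}\subset Q_2.$$
For $j<n/4$ put $g_j=\dist(\cdot,D_j)/M$. A tile that touches $D_j$ without belonging to it is shielded and belongs to $D_{j+1}$. Hence $\{0<g_j<80\}$ is $M$-netted and contained in $D_{j+1}$.

Let $T_j$ consist of the germs in $Q_6$ whose forward path visits $D_j$ before leaving $Q_6$, or never leaves $Q_6$. An \emph{exit} is a germ in $\{g_j\le40\}\setminus T_j$. Let $F_j$ consist of the exits and all germs whose forward path reaches an exit without visiting $D_j$. We call the level $j$ \emph{clean} if $F_j\subset Q_6$.

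\begin{lemma}
\label{clean}
If $z$ is screened and no level $0\le j<n/4$ is clean, then $\omega_z$ has at least $n^2/32$ deep germs.
\end{lemma}
\begin{proof}
For each $j$, some path enters $Q_6$, reaches an exit and leaves $Q_6$, all without visiting $D_j$. Consider its excursion in $Q_6$ that contains this exit. The excursion visits $D_{j+1}$ but not $D_j$. Let $\pi_j$ be its initial part, from the preceding germ outside $Q_6$ to the first germ in $Q_2$.

For $i<j$, the paths $\pi_i$ and $\pi_j$ have no common germ in $Q_6$. Otherwise the two excursions would coincide from that germ on and make the same visits to $Q_2$. But only one of them visits $D_{i+1}\subset D_j$.

The segments of $\pi_j$ form a connected set crossing $Q_4\setminus Q_3$. They therefore meet more than $n/2$ shielded tiles there. By (N1), a segment meeting a shielded tile has length at most $M$, so it meets at most four tiles. Its germ is deep. Thus each of the $n/4$ paths contributes at least $n/8$ deep germs.
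\end{proof}

\begin{lemma}
\label{strength}
Fix $r$ and $\delta,\eps>0$. There is $\gamma>0$ such that for every deterministic $\delta$-separated set $X\subset Q_{40}(z)$ the following event has probability at most $\eps$: the site $z$ is screened and has a clean level, but has no trap of strength at least $\gamma$.
\end{lemma}
\begin{proof}
We first show that a clean level gives a trap of positive strength. Drop the index $j$. The set $F$ satisfies (F1) and (F2), so Proposition~\ref{rewire} applies. Put $W=T\cup V$.

The forward path of a germ in $F$ reaches an exit while staying in $F\subset Q_6$, and then leaves $Q_6$ before visiting $D$. So $F\cap T=\emptyset$, and $h'(x)=h(x)\in T$ for $x\in T\setminus V$. For $x\in V$ we have $h'(x)\in W$, because all germs in $\{g\le40\}\setminus F$ belong to $T$. This proves (T1). A path starting outside $Q_6$ starts outside $F$. By (F1) it cannot enter $F$ before visiting $X\cap D\subset W$. This proves (T2).

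Now suppose that the lemma fails for sets $X_m$ and numbers $\gamma_m\to0$. Passing to a subsequence, we can label the germs by a fixed finite set so that $X_m$ converges to a set $X_\infty$ of distinct points. By Fatou's lemma, some family of directions $\theta$ is generic for $X_\infty$ and belongs to the event in question for infinitely many $m$. Along a further subsequence, the map $h$ of $(X_m,\theta)$ is that of $(X_\infty,\theta)$. We may also assume that the sets $D,F,T$ of a clean level, and the sets of labels in $Q_1$ and in $Q_6$, do not depend on $m$.

The netting hypothesis, (F1) and (F2) pass to the limit. Apply Proposition~\ref{rewire} to $(X_\infty,\theta)$ and pick one of the resulting generic configurations, with its set $V$ and map $h'$. For large $m$, germs with $g\le35$ in $X_\infty$ have $g\le40$ in $X_m$. So the argument above shows that $h'$ satisfies (T1) and (T2) for $X_m$, with $W=T\cup V$. The same map $h'$ arises for all large $m$ and all new directions in a fixed open set. Hence the strengths stay bounded away from $0$, a contradiction.
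\end{proof}

Call $z$ \emph{good} if it is screened, $X\cap Q_{40}(z)$ is $\delta$-separated, and there is a trap of strength at least $\gamma$ at $z$. This depends only on $\omega_z$. We choose the parameters in the following order.
\begin{enumerate}
\item Take $r$ large. By Lemma~\ref{clean} and Proposition~\ref{sparse}, sites that are unscreened or have no clean level are then as rare as we wish.
\item Take $\delta$ from (A2) with $\eta=1/|Q_{40}|$. Then $k$ disjoint squares $Q_{40}(z)$ all violate separation with probability at most $e^{-k|Q_{40}|}$.
\item Take $\gamma$ from Lemma~\ref{strength} with $\eps$ small.
\end{enumerate}
By (R1) and (R2), we can thus make the events of not being good $2^{-10}$-rare. At each good site select a trap $(F_z,W_z)$ of strength at least $\gamma$, as a measurable function of $\omega_z$.

\begin{proof}[Proof of Theorem~\ref{main}.1]
Condition on $X$ and fix $x\in X$. List the good sites $z$ for which $x\notin Q_6(z)$ and the forward path of $x$ visits $W_z$. Order them as $z_1,z_2,\ldots$ by the time of the first visit, breaking ties lexicographically. Let $N\le\infty$ be their number.

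Suppose that $N\ge k$ and that we close the trap at $z=z_k$. Let $K=93^2$ be the number of sites within $\ell^\infty$-distance $46r$ of $z$. Every other site $z'$ keeps its configuration $\omega_{z'}$. By Lemma~\ref{transfer}, it belongs to the new list exactly if it preceded $z$ in the old one. So the new configuration belongs to the event
$$A_{k,z}=\{|N-k|\le K\text{ and the forward path of $x$ eventually stays in }Q_6(z)\}.$$
Resampling the directions on a fixed set $F$ preserves the conditional law. Therefore
$$\gamma\,\P(N\ge k,\ z_k=z,\ F_z=F\mid X)\le\P(A_{k,z}\mid X).$$
By separation, the left side is nonzero for at most a bounded number of sets $F$ for each $z$. For each $k$, at most $K$ of the events $A_{k,z}$ occur together. Summing, we find that $u_k=\P(N\ge k\mid X)$ satisfies
$$u_{k+K+1}\le u_k\le C_1(u_{k-K}-u_{k+K+1}),\qquad k>K,$$
with $C_1$ independent of $X$ and $x$. Hence $u_{k+K+1}\le\frac{C_1}{1+C_1}u_{k-K}$, and so
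\begin{equation}
\label{tail}
\P(N\ge k\mid X)\le Ce^{-ck}.
\end{equation}

Let $x\in B(p,t)$ and suppose that its forward segments leave $B(x,t/10)$. They then meet all the cells $z+[-r/2,r/2]^2$ along a lattice path of $m=\lfloor t/(20r)\rfloor$ sites, starting with a cell containing $x$. By (R3), outside an event of probability $Ct^22^{-m}$, every such lattice path has at least $m/2$ good sites. A segment meeting the cell of a good site $z$ has its germ in $X\cap Q_1(z)\subset W_z$. Hence $N\ge m/2-K$.

Finally, (A2) shows that $B(p,t)$ contains at most $Ct^2$ germs with probability at least $1-e^{-t^2}$. Summing~\eqref{tail} over these germs completes the proof.
\end{proof}

\section{Proofs of auxiliary results}
\label{proofSec}

\subsection{Proof of Proposition~\ref{compare}}
Call $x\in Y$ \emph{changed} if $(\ell(x),h(x))\ne(\ell'(x),h'(x))$. In that case put $t(x)=\min(\ell(x),\ell'(x))<\infty$. In one of the two configurations, $x$ is stopped at $p=x+t(x)\theta_x$ by a germ $y$. If $y$ belonged to $Y$ and passed through $p$ in the other configuration too, then $x$ would not be changed. So either $y\notin Y$, or $y$ is changed and $t(y)\le|y-p|$.

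By~\eqref{nest}, iterating this step gives a finite chain $x=x_0,\ldots,x_k$ in $\Delta(x,t(x))$. The germs $x_0,\ldots,x_{k-1}$ are changed, and $g(x_k)\le0$. The segments of consecutive germs intersect in one of the configurations.

If $2<g(x)<8$, then $\ell(x)\le M$ by (N1), so the chain would stay within distance $2M$ of $x$. This is impossible, and no such germ is changed. Consequently $\{3<g<7\}$ is $M$-netted in both configurations. A chain starting in $\{g\ge8\}$ would have to jump from there to $\{g\le2\}$, contrary to (N2).\qed

\subsection{Proof of Proposition~\ref{rewire}}
A direction for an additional germ $y$ is \emph{harmless} if $y$ receives a finite segment and all other segments stay as they are. Then $y$ stops no germ, and in particular no new cycle is created.

\begin{lemma}[Visibility]
\label{visible}
Let $\omega$ be proper and nonempty, and let $y$ lie on none of its lines. Then either $y$ has a nonempty open set of harmless directions, or $y$ lies inside a convex polygon that is bounded by the segments of a cycle and whose interior meets no segment.
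\end{lemma}
\begin{proof}
Let $\Omega$ be the component containing $y$ of the complement of all segments. Since segments meet only in T-junctions, $\Omega$ has interior angles greater than $\pi$ only at germs. So shortest curves in the completion of $\Omega$ for its path metric can bend only at germs.

Suppose that $\partial\Omega$ contains a germ. A shortest curve from $y$ to the set of these germs is a straight interval $[y,x]$. It cannot run along a segment, because $y$ lies on none of the lines. Hence it meets the segments only in $x$. Aim $y$ at a point of the segment of $x$ sufficiently close to $x$. The new segment meets nothing before this point, and arrives there later than $x$. By Lemma~\ref{local}, all such directions are harmless.

If $\partial\Omega$ contains no germ, then $\Omega$ is convex, and each of its corners is the tip of one of the two adjacent segments. Moreover $\Omega$ is bounded. For infinite $\omega$ this holds because $\Omega$ contains no half-line. For finite $\omega$, an unbounded $\Omega$ with $k\ge2$ sides would have $k-1$ corners, but at most $k-2$ of its segments would have tips; and no side is a full line. So $\Omega$ is a polygon with as many corners as sides. Each of its segments therefore ends at a corner, and they form a cycle.
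\end{proof}

\begin{proof}[Proof of Proposition~\ref{rewire}]
\emph{Step 1: removal.} Remove $F$ and call the result $\omega_1$. By (F1) and (N2), the germs of $F$ that stop a germ outside $F$ lie in $\{g\le3\}$. By (F2), the forward path of an anchor avoids $F$. Proposition~\ref{compare}, applied to $g-3$, shows that all remaining germs with $g>5$ are unchanged. In particular $\{6<g<80\}$ is $M$-netted in $\omega_1$. By (N1), the segments of the finitely many germs with $g\le5$ stay in $\{g\le7\}$. Thus $\omega_1$ is proper.

\emph{Step 2: harmless reinsertion.} Go through the germs of $F$ one at a time, taking those in $V$ first. If the germ has a nonempty open set of harmless directions, put it back with one of them. We choose this direction so that the configuration stays generic and the new line avoids the rest of $X$. Otherwise set the germ aside. Call the result $\omega_2$. All segments of $\omega_1$ are preserved, so $\{6<g<80\}$ remains $M$-netted throughout.

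We claim that a germ $y$ that was set aside has $g(y)\le8$. Let $P$ be the polygon given by Lemma~\ref{visible}. Its cycle is a cycle of $\omega_1$, and its interior contains no interval of length $M$ lying in $\{6<g<80\}$. If a germ of the cycle has $g\le5$, then $P$ meets $\{g\le7\}$, and the claim follows by convexity.

Otherwise the cycle occurs, with the same segments, in $\omega$. No segment of $\omega$ crosses $\partial P$. So the forward path of $y$ in $\omega$ stays inside $P$ unless it joins this cycle, and all its segments meet $P$. By (F2) and (N1), $P$ then meets both $\{g\le41\}$ and $\{g\ge69\}$. By convexity its interior contains a forbidden interval. This proves the claim.

\emph{Step 3: the remaining germs.} Put back the germs that were set aside, with any generic directions, and call the result $\omega'$. Proposition~\ref{compare}, applied to $\omega_2$, $\omega'$ and $g-8$, shows that this changes no germ with $g>10$. This proves assertion 1. It also shows that $\{11<g<80\}$ is $M$-netted in $\omega'$, so $\omega'$ is proper.

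Let $x\in V$. If $g(x)\le11$, then $h'(x)\in V$ by (N2). If $g(x)>11$, then $g(h'(x))<33$ by (N2), and there are two cases. For $x\notin F$ we have $h'(x)=h(x)\notin F$ by (F1). For $x\in F$, the germ $h'(x)$ was present when $x$ was put back, so it lies in $V$ or outside $F$. This proves assertion 2.

Finally, $h'$ is stable under small changes of the directions on $F$. This is clear for finite configurations. In the infinite case, finitely many finite segments move continuously, and by local finiteness no new intersections arise. So the admissible directions have positive measure.
\end{proof}

\subsection{Proof of Proposition~\ref{shield}}
We first build a bounded cluster from prescribed germs.

\begin{lemma}
\label{one}
For any finite set of germs that is not collinear, with positive probability the model consists of a single cluster contained in their convex hull.
\end{lemma}
\begin{proof}
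Choose three germs $x_1,x_2,x_3$ spanning a triangle of least positive area. It contains no other germ. Aim $x_i$ almost at $x_{i+1}$, with indices modulo $3$, turning slightly into the triangle. The rays of $x_i$ and $x_{i+1}$ cross near $x_{i+1}$, so the three germs alone form a cycle. By Lemma~\ref{visible}, the other germs can be added harmlessly one by one.

The result is a single bounded cluster, and this persists under small perturbations. Every tip is interior to another segment, so the extreme points of the convex hull of the cluster are germs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shield}]
Put $R=4R_0$. For $u\in R\Z^2$ let $S_u=u+[-3R,3R]^2$ and $S_u^+=u+[-12R,12R]^2$. Take $\delta\le1$ from (A2) with $\eta=(24R)^{-2}$. Call $u$ \emph{regular} if $N_\delta(S_u^+)=0$ and each of the four corner squares of side $R$ in $S_u$ contains a germ. For $k$ sites with disjoint squares $S_u^+$, either one of these two requirements fails at all of them with probability at most $2^{-14k}$. As in (R1), they are all irregular with probability at most $16^{-k}$.

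Call a regular site $u$ \emph{blocking} if the germs in $S_u$, taken alone, form a single bounded cluster, and the rays of the other germs in $S_u^+$ miss $S_u$. By Lemma~\ref{local}, the germs in $S_u$ then have the same segments in the full model. Their union is connected, lies in $S_u$ and contains the four corner germs. So it meets every line that passes through $u+[-2R,2R]^2$.

Given $X$, a regular site is blocking with probability at least a constant $q>0$. Indeed, the probability in Lemma~\ref{one} is positive and lower semicontinuous in the positions of the germs, and these range over a compact set. Each of the boundedly many other germs in $S_u^+$ has a half-circle of directions that miss $S_u$.

Put $m=\lfloor M/(100R)\rfloor$. Given an interval of length $M$ in $B(v,1000M)$, round its endpoints to $R\Z^2$. In the middle half of the rounded interval take $m$ points with spacing $40R$, and round them as well. This gives a list of $m$ sites with disjoint squares $S_u^+$. If one of them is blocking, the original interval meets the segment of an $M$-anchor. Only $O(M^4)$ lists arise.

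Call $v$ $M$-fertile if every list has more than $m/2$ regular sites, and $M$-shielded if every list has a blocking site. Property 1 follows. Property 2 holds with $\eps_M=O(M^4)(1-q)^{m/2}$. Finally, $k$ sites at mutual distance at least $3000M$ all fail to be fertile with probability at most $\big(O(M^4)\,2^m16^{-m/2}\big)^k$. Property 3 follows from (R2).
\end{proof}

\subsection{Proof of Proposition~\ref{sparse}}
We first treat stationary germ sets, and then pass to general ones by compactness. A germ is \emph{heavy} if it has infinitely many ancestors.

\begin{lemma}
\label{stat}
Let $X$ be any stationary simple point process of finite intensity, with independent directions as above, and suppose that the configuration is a.s.\ proper. Then a.s.\ there is no heavy germ $x$ for which $B(x,100M)$ is $M$-netted.
\end{lemma}
\begin{proof}
Each germ stops only finitely many others. So $h$ maps the set of heavy germs onto itself. By the mass-transport principle, a heavy germ has on average one heavy preimage, and hence a.s.\ exactly one. No heavy germ lies on a cycle, since some germ of that cycle would have two heavy preimages. Therefore, almost surely,
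\begin{equation}
\label{trunk}
\text{the heavy germs form disjoint bi-infinite self-avoiding paths.}
\end{equation}
We call these paths \emph{trunks}. By Fubini's theorem, almost every $\omega$ has the following property: for every finite $F\subset X$, statement~\eqref{trunk} remains true for almost all new directions on $F$.

Suppose that such an $\omega$ has a heavy germ $x_0$ for which $B(x_0,100M)$ is $M$-netted. Put $D=\{x_0\}$, and let $g$ and $V$ be as in Proposition~\ref{rewire}. Let $\Gamma_1,\ldots,\Gamma_k$ be the trunks that visit $\{g\le40\}$, with $x_0\in\Gamma_1$. Let $E$ consist of the germs in $\{g\le40\}\setminus(\Gamma_2\cup\cdots\cup\Gamma_k)$ whose forward path is unbounded and avoids $x_0$. Let $F$ consist of $E$ and all germs whose forward path reaches $E$ without visiting $x_0$.

A germ of $E$ is either not heavy or lies on $\Gamma_1$ after $x_0$. In both cases only finitely many of its ancestors reach it without visiting $x_0$. So $F$ is finite, and it satisfies (F1) and (F2). Choose new directions as in Proposition~\ref{rewire} such that~\eqref{trunk} still holds.

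The part of $\Gamma_i$ before its first visit to $\{g\le40\}$ avoids $F\cup V$ and is therefore unchanged. These $k$ parts extend to $k$ distinct trunks of the new configuration. Each of them visits $V$ finitely often. If one of them never visits $V$, then by (F1) it equals one of $\Gamma_2,\ldots,\Gamma_k$.

Otherwise, after its last visit to $V$ the new trunk moves to a germ $y\in\{g\le35\}\setminus F$. From there on it avoids $V$, and by (F1) also $F$, so it follows the old forward path of $y$. That path is therefore unbounded and avoids $x_0$. Since $y\notin E$, we have $y\in\Gamma_2\cup\cdots\cup\Gamma_k$.

Thus $k$ disjoint trunks each eventually follow one of $k-1$ paths, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sparse}]
Take $\delta_j\le1$ from (A2) with $\eta=1/j$. Choose $M_1<M_2<\cdots$ such that the events of not being $M_j$-fertile are $4^{-j}$-rare. Put $Q=Q_{40}(z)$. Call $z$ \emph{$J$-tame} if, for all $j\le J$,
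\begin{enumerate}
\item[(i)] $N_{\delta_j}(Q)\le|Q|/j$, and
\item[(ii)] at most a fraction $1/j$ of the sites of $M_j\Z^2\cap Q$ fail to be $M_j$-fertile.
\end{enumerate}
For $k$ disjoint squares and given $j$, condition (i) fails in all of them with probability at most $e^{-k|Q|}$. Condition (ii) fails in all of them with probability at most $2^m4^{-m}$, where $m$ is the total number of their sites in $M_j\Z^2$. So for fixed $J$, sites that are not $J$-tame become rare as $r\to\infty$. By Markov's inequality, (R1) and (R2), it suffices to prove the following.

\smallskip
\emph{Claim. For every $\eps>0$ there are $J$ and $r_0$ such that, for $r\ge r_0$ and every deterministic $X$ in which $z$ is $J$-tame, the expected number of deep germs of $\omega_z$ is at most $\eps r^2$.}
\smallskip

Suppose not. Then for some $\eps>0$ and every $i$ there is a counterexample with $J=i$ and $r\ge iM_i$. Translate its configuration $\omega_z$ so that an independent uniform point of $Q$ becomes the origin $o$, and call the result $\omega^{(i)}$.

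\emph{A stationary limit.} Let $B$ be a fixed disc. For $i\ge j$, the expectation of $N_{\delta_j}(B)$ in $\omega^{(i)}$ is at most $|B|/j$. The number of all other germs in $B$ is bounded in terms of $B$ and $\delta_j$. Hence the numbers of germs in $B$ are uniformly integrable. Along a subsequence, $\omega^{(i)}$ converges in law, in the vague topology, to a marked point process $\omega^{(\infty)}$. The same bounds show that its germs form a simple process of finite intensity. It is stationary because $r\to\infty$. Independent marking is preserved in the limit, so $\omega^{(\infty)}$ is a.s.\ generic.

By Skorokhod's theorem we may assume a.s.\ convergence. By Lemma~\ref{local} and the remark following it, segments of bounded length converge, together with the germs that stop them. In particular, limits of anchors are anchors, and the property that a closed disc is netted passes to the limit.

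\emph{The limit is proper.} Let $H_j$ be the event that $B(o,900M_j)$ is $M_j$-netted. By (ii) and Proposition~\ref{shield},
\begin{equation}
\label{nets}
\liminf_{i\to\infty}\P(\omega^{(i)}\in H_j)\ge1-1/j-\eps_{M_j}.
\end{equation}
So a.s.\ $\omega^{(\infty)}\in H_j$ for infinitely many $j$. Hence every half-line meets a segment, and by (N1) the segments are finite and locally finite.

\emph{The limit has a heavy germ in a netted disc.} The expected number of deep germs of $\omega^{(i)}$ in $B(o,1)$ is bounded away from $0$. By uniform integrability, such a germ exists with probability at least some $\eps'>0$. Suppose that it does, that $H_j$ occurs, and that $i$ is large. Trace its ancestors back to the first one of norm at least $M_j$. By (N1), this shows that the following event $G_j$ occurs: there is a germ $x\in B(o,1)$ such that $B(x,100M)$ is $M$-netted, and $x$ is reached from a germ of norm at least $M_j$ by a path whose segments lie in $B(o,5M_j)$.

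The event $G_j$ passes to the limit. By~\eqref{nets}, $\P(\omega^{(\infty)}\in G_j)\ge\eps'/2$ for all large $j$. So with positive probability infinitely many $G_j$ occur. Then one of the finitely many germs $x\in B(o,1)$ is heavy and $B(x,100M)$ is $M$-netted. This contradicts Lemma~\ref{stat}, and the claim follows.
\end{proof}

\section{Possible extensions}
\label{extSec}
Some condition on holes is necessary. For $X=\Z\times\{0\}$, the distance of the tips from the axis increases strictly along each forward path, as long as the segments are finite. So there are no cycles, and all clusters are unbounded. We do not know whether stationarity and finite intensity alone exclude percolation. In our proof, the cost of closing a trap depends on the local geometry of the germs. Conditions (A1) and (A2) prevent a path from staying forever where this cost is large.

Two features of the model were essential: the locality in Lemma~\ref{local} and the harmless directions in Lemma~\ref{visible}. Both fail for the two-sided segments of~\cite{DEL}. There, a collision at one end instantly stops the other end, and a germ aimed at a visible neighbor may cut another segment behind it. For Poisson germs that model is covered by~\cite{CDG}, but our argument does not decide whether it percolates on $\Z^2$. Likewise, Lemma~\ref{visible} needs all directions to be available, so we make no claim about the four-direction model of~\cite{Hi} with rigid germs.

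\end{document}
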